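# The large-scale geometry of the knot concordance space is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Harvey made the set $\mathcal C$ of smooth knot concordance classes into a pseudo-metric space using the homology norm $\|K\|_H$, which measures the smallest simply connected 4-manifold in which $K$ is slice. We show that no algorithm approximates the translation length $\lim\|nK\|_H/n$ to within any fixed error. Moreover, no effective list of lower bounds comes within bounded distance of it, and the limit has no computable rate of convergence. The same holds for the smooth stabilizing number, and for both invariants in the topological category. The proof uses satellite operations to encode finite actions of free groups in the slice disks of connected sums. It then applies the undecidability theorem behind the disproof of the Aldous–Lyons conjecture.

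## 1. Introduction

Two oriented knots in $S^3$ are *concordant* if they cobound a smooth annulus in $S^3\times[0,1]$. The concordance classes form an abelian group $\mathcal C$ under connected sum. Cochran and Harvey [CH] proposed to study $\mathcal C$ through its large-scale geometry, and considered two ways to measure a knot. The *slice genus* fixes the 4-ball and minimizes over surfaces. The *homology norm* $\|K\|_H$ insists on a disk and minimizes over 4-manifolds. Using signatures, they found quasi-flats of every dimension for both.

The most basic large-scale quantity is the speed at which the operator "connected sum with $K$" moves points. For the homology norm this is
$$\|K\|_H^{st}=\lim_{n\to\infty}\frac{\|nK\|_H}{n},$$
the analogue of Livingston's stable 4-genus [Liv]. It is a seminorm on $\mathcal C\otimes\mathbb Q$. By the Hahn–Banach theorem it is the supremum of the homomorphisms $\mathcal C\to\mathbb R$ that bound $\|-\|_H$ from below. So one might hope that enough computable invariants, of the kind that detect the quasi-flats, would determine it. Our main result rules this out.

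**Theorem 7.2.** *Fix $E\geq0$. No algorithm, given a diagram of an algebraically slice knot $K$, computes $\|K\|_H^{st}$ to within $E$. No algorithm even lists lower bounds for $\|K\|_H^{st}$ whose supremum is within $E$ of it. The same holds for the smooth stabilizing number, and for the topological versions of both.*

**Corollary 7.3.** *There is no computable bound, in terms of $K$, on the least $n$ for which $\|nK\|_H/n\le\|K\|_H^{st}+E$.*

Undecidability in dimension four goes back to Markov; see [DKLR] for recent examples. There the input is a 4-manifold, whose fundamental group can be arbitrary. Here the input is a classical knot. The four-ball Euler characteristic of links is known to be NP-hard [MRST], but we know of no published uncomputability theorem for a concordance invariant of knots in $S^3$.

Both results follow from a gap theorem. Its first half is a smooth construction in standard manifolds, while its second half obstructs even locally flat disks.

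**Theorem 7.1.** *From a Turing machine $\mathsf M$ one can compute algebraically slice knots $K_1,\dots,K_r$ and an integer $g$ with the following properties.*

1. *If $\mathsf M$ halts, then for some $n\ge1$, some connected sum of $n$ of these knots, with repetitions allowed, bounds a smooth null-homologous disk in $B^4\#gn(S^2\times S^2)$.*
2. *If $\mathsf M$ does not halt, then for every $n$, no such sum of $n$ knots bounds a locally flat null-homologous disk in a simply connected 4-manifold with $\beta_2<2(g+1)n$.*

The source of undecidability is the work of Bowen, Chapman, Lubotzky and Vidick on subgroup tests [BCLV, BCV], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [JNVWY]. In Section 3 we restate it as a problem about gluing tiles so as to close up many faces. In Section 4 we turn tiles into knots, and in Section 5 gluings into smooth slice disks.

The main work is the converse, in Section 6, which extracts an approximate gluing from an arbitrary slice disk. It starts from Gilmer's Casson–Gordon genus bound [G1], which Livingston [Liv] applied to the stable genus and Conway and Nagel [CN] adapted to the stabilizing number.

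We do not settle the corresponding question for the slice genus, or the computability of $\|K\|_H$ itself. Remark 7.5 explains where the ambient 4-manifold is needed.

## 2. Norms on concordance classes of knots

A knot $K$ is *slice in* a compact oriented 4-manifold $V$ with $\partial V=S^3$ if it bounds an embedded disk that is zero in $H_2(V,\partial V)$.

**Definition 2.1.**

1. The *homology norm* $\|K\|_H$ is the minimum of $\frac12(\beta_2(V)+|\sigma(V)|)$ over smooth simply connected $V$ in which $K$ is smoothly slice [CH].
2. The *stabilizing number* $\operatorname{sn}(K)$ is the least $m$ such that $K$ is smoothly slice in $B^4\#m(S^2\times S^2)$. It is finite when $K$ has Arf invariant zero; see [CN].
3. Using topological manifolds and locally flat disks gives $\|K\|_H^{top}$ and $\operatorname{sn}^{top}(K)$.
4. $\|K\|_\beta$ is the minimum of $\frac12\beta_2(V)$ over simply connected topological $V$ in which $K$ is topologically slice.

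Let $\nu$ be any of these five functions. It is subadditive, so $\nu^{st}(K)=\lim\nu(nK)/n$ exists for algebraically slice $K$. From the definitions,
$$\|K\|_\beta\le\nu(K)\le\operatorname{sn}(K).\tag{2.1}$$

Suppose $\gamma$ is an unknot disjoint from $K$ with $\operatorname{lk}(\gamma,K)=0$. *Infection* along $\gamma$ by a knot $J$ is the winding number zero satellite operation that ties the strands passing through $\gamma$ into $J$. Call the result $K(\gamma,J)$. Norman's trick gives
$$\operatorname{sn}(K(\gamma,J))\le\operatorname{sn}(K)+1.\tag{2.2}$$
This is [CN, Lemma 2.8], whose construction is smooth.

## 3. Tiles and gluings

Fix a finite set of *colors*. Each color $c$ has a finite nonempty index set $I_c$.

**Definition 3.1.** A *tile* has a finite set of *ports*, each with a color and a sign. A *slot* is a pair $(p,i)$, where $p$ is a port of some color $c$ and $i\in I_c$. The slots of the tile are partitioned into pairs, called *corners*. We write $a(p,i)$ for the corner containing $(p,i)$.

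A *collection* is a finite disjoint union of copies of tiles. Two ports are *opposite* if they have the same color and different signs.

**Definition 3.2.** A *gluing* of a collection is a partition of its ports into opposite pairs. For each pair $p,q$ and each $i$, join $a(p,i)$ to $a(q,i)$ by an edge. The resulting graph on the corners is a union of cycles, called *faces*. The *defect* is the number of corners minus the number of faces.

**Definition 3.3.** A *weak gluing* is an equivalence relation $\sim$ on the corners, with at most one class declared *null*. We require that for each port $p$, either all the corners $a(p,i)$ are null, or $p$ has a *partner*. A partner is an opposite port $q$ with $a(p,i)\sim a(q,i)$ for all $i$. The *defect* is the number of corners minus the number of non-null classes.

We use the following result.

**Theorem 3.4** ([BCLV, §7], using [BCV, Theorem 1.1]). *From a Turing machine $\mathsf M$ one can compute a finitely generated free group $G$, a ball $W\subset G$ of radius $R\ge1$ about $1$, a family $\mathcal A$ of subsets of $W$, and a rational $\lambda\in(0,1]$ with the following properties.*

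1. *If $\mathsf M$ halts, there is a nonempty finite $G$-set in which every point $x$ satisfies $\operatorname{Stab}(x)\cap W\in\mathcal A$.*
2. *Otherwise, in every nonempty finite $G$-set, at least a fraction $\lambda$ of the points violate this condition.*

In the language of [BCLV], the subgroup test attached to $\mathsf M$ has a perfect finitely described strategy in the first case, and sofic value at most $1-\lambda$ in the second. We take $W$ to contain all words used by the test, and $\mathcal A$ to consist of the subsets that pass all challenges of positive weight.

**Proposition 3.5.** *From $\mathsf M$ one can compute a finite set of tiles, an integer $d_0$ and a rational $\varepsilon\in(0,1]$ with the following properties.*

1. *If $\mathsf M$ halts, some collection of $n\ge1$ tiles has a gluing of defect $d_0n$.*
2. *Otherwise, every weak gluing of every collection of $n$ tiles has defect at least $(d_0+\varepsilon)n$.*

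*Proof.* Let $\Theta$ be the set of *triangles* $\theta=(u,v)$ with $u,v,uv\in W$. Sides $1,2,3$ of $\theta$ are labeled $u,v,uv$. Put
$$d_0=2|\Theta|,\qquad \varepsilon=\frac{\lambda}{20R|W|}.$$

The colors are triples $(w,l,l')$ with $w\in W$ and $l,l'\in\{1,\dots,|W|\}$. The indices of such a color are the pairs $(\theta,j)$ such that side $j$ of $\theta$ is labeled $w$, together with an extra index $*$ if $l=l'$.

There is one tile for each function $t:W\to\{1,\dots,|W|\}$ such that the set $\operatorname{Fix}(t)=\{w:t(w)=t(1)\}$ is closed under inversion and belongs to $\mathcal A$. For each $w\in W$ it has a positive port $w^+$ of color $(w,t(1),t(w))$, and a negative port $w^-$ of color $(w,t(w^{-1}),t(1))$. Its corners are
$$\begin{aligned}
\theta_0&=\{(u^+,(\theta,1)),\ ((uv)^+,(\theta,3))\},\\
\theta_1&=\{(u^-,(\theta,1)),\ (v^+,(\theta,2))\},\\
\theta_2&=\{(v^-,(\theta,2)),\ ((uv)^-,(\theta,3))\}
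\end{aligned}$$
for $\theta=(u,v)\in\Theta$, and $*_w=\{(w^+,*),(w^-,*)\}$ for $w\in\operatorname{Fix}(t)$. We write $\theta_0(x)$, and so on, for the corners of a member $x$ of a collection, and $t_x$ for its function.

(1) Take the $G$-set of Theorem 3.4(1), written as a right action. By greedy coloring, give its points labels $l(x)\in\{1,\dots,|W|\}$ so that $l(xw)\ne l(x)$ whenever $w\in W$ and $xw\ne x$. Place the tile $t_x(w)=l(xw)$ at $x$, and glue $w^+$ at $x$ to $w^-$ at $xw$. The faces are the triangles $\{\theta_0(x),\theta_1(xu),\theta_2(xuv)\}$ and the loops $\{*_w(x)\}$. So the defect is $d_0n$.

(2) Consider a weak gluing of $n$ tiles. Let $\mathcal R$ be the set of all corners $\theta_2(x)$ and $*_w(x)$. A non-null corner $\theta_0(x)$ or $\theta_1(x)$ is equivalent to some $\theta_2(y)$, so every non-null class meets $\mathcal R$. The defect is therefore $d_0n+e$, where $e\ge0$ is $|\mathcal R|$ minus the number of non-null classes.

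At most $2e$ elements of $\mathcal R$ are null or equivalent to another element of $\mathcal R$. Call a tile *good* if it contains none of these.

Whenever $w^+$ at $x$ has a partner, choose one, and let $f_w(x)$ be the tile containing it. If $y$ is good, then $w^-$ at $y$ has a partner, since $w$ is the third side of the triangle $(1,w)$. Choose one, lying in a tile $x$. For every $\theta=(u,v)$ with $uv=w$ we have
$$\theta_2(y)\sim\theta_0(x)\sim\theta_2(f_wx),\qquad \theta_0(x)\sim\theta_1(f_ux)\sim\theta_2(f_vf_ux).$$
All the partners used here exist because these corners are non-null. Since $y$ is good, $f_wx=f_vf_ux=y$.

Hence the tiles $x$ chosen in this way form a set $D_w$ of size at least $n-2e$ on which $f_w$ is injective. Extend $f_w|_{D_w}$ to a permutation $\tau_w$, acting on the right.

Suppose $x\in D_w$ is good. If $w\in\operatorname{Fix}(t_x)$, then $*_w(x)\sim *_w(f_wx)$, so $f_wx=x$. If not, then $t_{f_wx}(1)=t_x(w)\ne t_x(1)$, so $f_wx\neq x$. Thus for each $w$, apart from at most $4e$ tiles,
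$$x\tau_w=x\iff w\in\operatorname{Fix}(t_x).\tag{3.1}$$

Let $d$ count the points where two permutations differ. We have shown that $d(\tau_u\tau_v,\tau_{uv})\le6e$ and $d(\tau_1,\mathrm{id})\le4e$. Let $\pi$ be the action of $G$ with $\pi_s=\tau_s$ on the free generators. Then $d(\tau_{s^{-1}},\pi_{s^{-1}})\le10e$, and induction on word length gives $d(\tau_w,\pi_w)\le16Re$ for all $w\in W$.

By (3.1), all but $20R|W|e$ points satisfy $\operatorname{Stab}_\pi(x)\cap W=\operatorname{Fix}(t_x)\in\mathcal A$. If $\mathsf M$ does not halt, Theorem 3.4 gives $e\ge\varepsilon n$. ∎

## 4. Satellite operations associated to tiles

Fix a finite set of tiles, each with at most $C$ corners, where $C\ge1$. The construction depends on an even integer $k\geq2$ and an integer $A\ge1$, both chosen in Section 6.

### 4.1. Layouts

For each color $c$, let $B_c=D^2\times[0,1]$ contain one vertical oriented arc for each $i\in I_c$. Frame these arcs by a constant horizontal vector.

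A *layout* of a tile consists of an oriented, zero-framed unlink with one component $O_a$ for each corner $a$, together with disjoint embeddings $e_p:B_c\to S^3$, one for each port $p$ of color $c$. We require the following.

- The preimage of the unlink under $e_p$ is the union of the vertical arcs.
- Arc $i$ maps into $O_{a(p,i)}$, respecting the framings.
- If $p$ is positive, $e_p$ preserves the orientations of both the ball and the arcs. If $p$ is negative, it reverses both.

To obtain a layout, choose a short arc of the unlink for each slot, join the arcs of each port by a tree, and thicken.

*Twisting* a layout at a slot means adding a full twist to the framing just beyond one end of that slot's arc, and the opposite twist just beyond the other end. The result is again a layout. Fix one layout for each tile, and allow all layouts obtained from it by twisting at a subset of the slots. From now on, each member of a collection carries one of these finitely many layouts.

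### 4.2. A ribbon knot

Given a tile $t$ with a layout, replace each $O_a$ by $k$ push-offs along its framing, with alternating orientations. This gives a trivial link $L_t$. Add a distant unknot $O$.

The square knot is a band sum of a two-component unlink. So we can join each component of $L_t$ to $O$ by a band, and obtain a connected sum $K_t^0$ of square knots, one for each component of $L_t$. Choose the bands to miss the balls $e_p(B_c)$. This is possible because the balls can be shrunk onto graphs.

### 4.3. Infection

Each $B_c$ now contains strands indexed by pairs $(i,j)$, with $i\in I_c$ and $1\le j\le k$. Let $\mu_{ij}$ be their oriented meridians. For fixed $i$, take these to be the standard loops in a small horizontal disk around the $i$-th bundle, joined to the base point by a common path.

Let $V_c=\mathbb F_3^{\,I_c\times\{2,\dots,k\}}$. For each $v\in V_c$ choose a curve $\eta_v$ in the complement of the strands representing
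$$\prod_{i,j}(\mu_{ij}\mu_{i1}^{-1})^{v_{ij}},\qquad v_{ij}\in\{0,1,2\},$$
with the factors in any order. By changing crossings, arrange that the curves $\eta_v$ form an unlink in $B_c$.

The *infection curves* of $K^0_t$ are the meridians of the bands and the curves $\eta_{p,v}=e_p(\eta_v)$. They form an unlink in $S^3$, and each has linking number zero with $K_t^0$. Let $\Lambda\ge2$ bound their number for every tile.

Number the pairs $(c,v)$ by distinct positive integers $\iota(c,v)$. Give each band meridian *weight* $1$. Give $\eta_{p,v}$ weight $\pm\Lambda^{\iota(c,v)}$, where $c$ and $\pm$ are the color and sign of $p$. Let $\Omega\ge1$ bound the sum of the absolute values of the weights in any tile. Neither $\Lambda$ nor $\Omega$ depends on $A$.

Let $T$ be a trefoil. Define $K_t$ by infecting $K^0_t$ along each curve of weight $w$ by $Aw\,T$. For a collection $\mathbf T$, let $K_{\mathbf T}$ be the connected sum of the knots of its members.

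Infections of winding number zero preserve the Seifert form, up to S-equivalence. So these knots are algebraically slice, and the double branched cover of $K_{\mathbf T}$ has first homology $\mathbb F_3^{2N}$, where
$$N=k\cdot\#\{\text{corners of }\mathbf T\}.$$
By (2.2),
$$\operatorname{sn}(K_t)\le\Lambda.\tag{4.1}$$

There is a second description of $K_t$. Infection inside $B_c$ by the knots $A\Lambda^{\iota(c,v)}T$ turns the vertical strands into a string link $S_c$. Let $L'_t$ be obtained from $L_t$ by inserting $e_p(S_c)$ at each port. At a negative port, $e_p$ reverses orientation, which accounts for the negative weights. All linking numbers of $L_t'$ vanish, and $K_t$ is obtained from the split link $L_t'\sqcup O$ by joining each component of $L'_t$ to $O$ with a knotted band.

## 5. Slice disks from gluings

The construction cancels each string link against its mirror image across a 1-handle. Compare the cancellation of opposite infections along an annulus in [CD].

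**Proposition 5.1.** *Suppose a collection $\mathbf T$ has a gluing with $f$ faces and defect $d$. Then the layouts can be chosen so that $\operatorname{sn}(K_{\mathbf T})\le kd+2f$.*

*Proof.* Form the connected sum along the unknots $O$. Cutting all the bands gives a connected planar cobordism in $S^3\times[0,1]$ from $K_{\mathbf T}$ to $L'\sqcup O$, where $L'$ is the split union of the links $L'_t$. Cap off $O$ with a disk.

For each glued pair $p,q$ of color $c$, attach a 1-handle $B_c\times[0,1]$ along $e_p$ and $e_q$. Extend the surface by $S_c\times[0,1]$. By the conventions of §4.1, the orientations of the 4-manifold and of the surface both extend.

The string links have disappeared from the new boundary. What remains is the $k$-fold parallel, with alternating orientations, of a framed link $\ell$. This link is the result of performing the same operation on the unlink $\bigcup O_a$, with the vertical arcs in place of $S_c$. Cancel the 1-handles by 2-handles attached away from $\ell$. The ambient manifold is again $S^3\times[0,1]$, and $\ell\subset S^3$.

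A face of length $j$ gives $j$ annuli $O_a\times[0,1]$, joined cyclically by $j$ coherently oriented bands. This is a planar surface with two outgoing boundary circles $\ell_1,\ell_2$, and each band has one side on each of them. So $\ell$ has $2f$ components.

The framing extends over this surface, and the incoming boundary is a zero-framed unlink. Hence
$$\operatorname{fr}(\ell_1)+\operatorname{fr}(\ell_2)+2\operatorname{lk}(\ell_1,\ell_2)=0,$$
and the two framings have the same parity. Twisting at one slot of the face changes both parities and affects no other face. Choose the layouts so that all framings of $\ell$ are even.

Attach 2-handles along $\ell$ and along a zero-framed meridian of each of its components, and then attach a 4-handle. Sliding over the meridians shows that the result is $V=B^4\#2f(S^2\times S^2)$.

Cap off the surface with $k$ parallel copies of the core of each handle attached along $\ell$. We obtain a smooth surface $F\subset V$ with boundary $K_{\mathbf T}$. It is null-homologous, since it runs over each 2-handle algebraically zero times.

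Beyond the level of $L'$, each face of length $j$ contributes $k$ planar pieces to $F$, each bounded by $j$ components of $L'$. From each piece select all but one boundary component. This gives $kd$ disjoint curves $\gamma$ that cut $F$ into a connected planar surface. We may assume that $F$ is a product near the level 3-sphere containing them.

Let $\gamma'$ be the zero-framed longitude of $\gamma$ in that 3-sphere. Surger $V$ along each $\gamma'$, using its zero framing together with the $[0,1]$ direction. This is the framing that adds a summand $S^2\times S^2$.

Now $\gamma$ bounds a disk whose interior misses $F$, and the $[0,1]$ direction extends to a normal field on this disk. Ambient surgery along these disjoint disks turns $F$ into a smooth disk in $V\#kd(S^2\times S^2)$.

Finally, $\operatorname{lk}(\gamma',F)=\operatorname{lk}(\gamma',L'\sqcup O)=0$. So $F$ is already null-homologous in the complement of the curves $\gamma'$, and the disk is null-homologous too. ∎

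## 6. Gluings from slice disks

### 6.1. A Casson–Gordon bound

Write $\Sigma_K$ for the double branched cover of $K$, $M_K$ for its zero surgery, and $M_2$ for the double cover of $M_K$. Then $H_1(M_2)=\mathbb Z\oplus H_1(\Sigma_K)$. Fix a transcendental $\zeta\in S^1$, and put $\omega=e^{2\pi i/3}$.

For $\chi:H_1(\Sigma_K)\to\mathbb F_3$, let $\sigma(K,\chi)$ be the signature at $t=\zeta$ of the Casson–Gordon Witt class $\tau(K,\chi)$ [CG]. We use three standard facts.

**(CG1)** Suppose $M_2$ bounds a compact oriented topological 4-manifold $Y$, and the map $H_1(M_2)\to\mathbb Z\oplus\mathbb Z/3\subset\mathbb Z\oplus\mathbb Z/3^s$ given by $\chi$ extends over $Y$. Then $\sigma(K,\chi)$ is the twisted signature of $Y$ minus its ordinary signature. The twisted coefficients are $\mathbb C$, with the two generators acting by $\zeta$ and $e^{2\pi i/3^s}$ [CG].

**(CG2)** The invariant is additive under connected sum [G2, Lit].

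**(CG3)** Let $[\gamma]\in H_1(\Sigma_K)$ be the class of a lift of $\gamma$, which is well defined up to sign. Under the natural identification of characters,
$$\sigma(K(\gamma,J),\chi)=\sigma(K,\chi)+2\sigma_J(\omega^{\chi[\gamma]}),$$
where $\sigma_J$ is the Levine–Tristram signature [Lit].

Choose the handedness of $T$ so that $\sigma_T(\omega)=2$. Let $c_0$ be an integer bounding $|\sigma|$ for the nine characters of the square knot. This is an absolute constant.

The next lemma is Gilmer's argument [G1], carried out on the $(-1)$-eigenspace of the double cover; compare [CN].

**Lemma 6.1.** *Suppose $H=H_1(\Sigma_K)\cong\mathbb F_3^{2N}$, and $K$ is topologically slice in a simply connected $V$ with $\beta_2(V)=\beta$. Then $H$ has a quotient $Q$ of dimension at least $N-\beta/2$ such that $|\sigma(K,\chi)|\le4\beta$ for every $\chi:Q\to\mathbb F_3$.*

*Proof.* Let $Z$ be the exterior of the disk, so $\partial Z=M_K$. Let $\mu$ be a meridian. Since the disk is null-homologous, $H_*(Z,\mu)$ is $\mathbb Z^\beta$ in degree two and zero otherwise.

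Let $\mathbb Z^-$ be the local system on which $\mu$ acts by $-1$. Reducing modulo 2 shows that $H_i(Z,\mu;\mathbb Z^-)$ is finite for $i\ne2$. So it has rank $\beta$ for $i=2$.

Now use coefficients $\mathcal O=\mathbb Z^-\otimes\mathbb Z_{(3)}$, for which $\mu$ is acyclic. Then $H'=H_1(Z;\mathcal O)$ is a finite 3-group, and $H_1(M_K;\mathcal O)=H$. Let $P$ and $Q$ be the kernel and image of $H\to H'$.

By duality, $P$ is isomorphic to the image of the restriction map
$$H^2(Z;\mathcal O)\cong\mathbb Z_{(3)}^\beta\oplus\operatorname{Hom}(H',\mathbb Q/\mathbb Z)\longrightarrow H^2(M_K;\mathcal O)=\operatorname{Hom}(H,\mathbb Q/\mathbb Z).$$
The torsion subgroup has image $\operatorname{Hom}(Q,\mathbb Q/\mathbb Z)$. So $\dim P\le\beta+\dim Q$. Since $\dim P+\dim Q=2N$, we get $\dim Q\geq N-\beta/2$.

Any $\chi:Q\to\mathbb F_3$ extends to a map $H'\to\mathbb Z/3^s$ for some $s$. The double cover $Z_2$ has $H_1(Z_2;\mathbb Z_{(3)})=\mathbb Z_{(3)}\oplus H'$, so (CG1) applies to it. Both its Euler characteristic and its second Betti number equal $2\beta$.

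The twisted chain complex of $Z_2$ is defined over $\mathbb Z[e^{2\pi i/3^s}][t^{\pm1}]$. Modulo the prime over 3, it becomes the $\mathbb F_3$-chain complex of the infinite cyclic cover of $Z$. The first homology of the latter is $\mathbb F_3[t^{\pm1}]$-torsion, by the Wang sequence and $H_1(Z)=\mathbb Z$.

Ranks of matrices cannot increase under reduction, so the twisted $H_1(Z_2)$ vanishes. The twisted $H_0$ of $Z_2$ and of $M_2$ also vanish, and duality gives twisted $H_3(Z_2)=H_4(Z_2)=0$. The twisted $H_2$ therefore has dimension $2\beta$. Both signatures in (CG1) are at most $2\beta$ in absolute value. ∎

### 6.2. Two lemmas on vector spaces

For our knots, $\sigma(K,\chi)$ is essentially a weighted count of the infection curves on which $\chi$ is nonzero. The first lemma says that such a count can be uniformly small only if the curves cancel line by line outside a small subspace. It is an approximate form of MacWilliams' equivalence theorem for codes. The proof uses a Riesz product, as in the theory of Sidon sets.

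**Lemma 6.2.** *Let $Q$ be a finite $\mathbb F_3$-vector space. Assign an integer $w_l$ to each line $l\subset Q$, with $\sum|w_l|\le\Omega n$ and $\Omega\geq1$. For $\chi\in Q^*$ put*
$$\Phi(\chi)=\sum_{l:\ \chi|_l\ne0}w_l.$$
*If $|\Phi(\chi)|\le n/(12\Omega)$ for all $\chi$, then the lines with $w_l\ne0$ span a subspace of dimension at most $n$.*

*Proof.* We may assume that these lines span $Q$. Choose a basis $v_1,\dots,v_m$ from them, and let $s_i$ be the sign of the weight of the line through $v_i$.

For $0\le z\le\frac12$, choose the values $\chi(v_i)$ independently and symmetrically, with $\mathbb E\,\omega^{\chi(v_i)}=zs_i$. The indicator function of $\chi(v)\neq0$ is $\frac23(1-\operatorname{Re}\omega^{\chi(v)})$. Hence
$$\mathbb E_0\Phi-\mathbb E_z\Phi=\frac23\sum_lw_l\prod_{i\in\operatorname{supp}(l)}zs_i\ \ge\ \frac23\,(zm-z^2\Omega n).$$
Here each basis line contributes at least $z$ to the sum, and every other line has support of size at least two. The left side is at most $n/(6\Omega)$. Taking $z=1/(2\Omega)$ gives $m\le n$. ∎

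The second lemma passes from cancellation of single curves to cancellation of whole ports.

**Lemma 6.3.** *Let $0<\delta<1$, and let $h$ be an integer with $3^h\ge9/\delta^2$. For each port $p$ of a collection, let $\varphi_p:V_p\to Q$ be linear, where $V_p=V_c$ if $p$ has color $c$. Suppose that for every $p$ and every $v\in V_p$, either $\varphi_p(v)=0$, or $\varphi_p(v)=\pm\varphi_q(v)$ for some $q$ opposite to $p$. Then there is a subspace $U\subset Q$ with*
$$\dim U\le\sum_p(h+2\delta\dim V_p)$$
*such that, modulo $U$, each $\varphi_p$ is either zero or equal to $\pm\varphi_q$ for some $q$ opposite to $p$.*

*Proof.* Call $p$ *concentrated* if $\varphi_p$, or some $\varphi_p\pm\varphi_q$ with $q$ opposite to $p$, has rank at most $h$. For each concentrated port, put the image of that map into $U$.

Select each port independently with probability $\delta$, and let $U'$ be the sum of the images of the selected $\varphi_q$. Its expected dimension is at most $\delta\sum\dim V_p$.

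Suppose $p$ is not concentrated. To each $v\notin\ker\varphi_p$ assign one opposite port $q$ with $\varphi_p(v)=\pm\varphi_q(v)$. Let $m_q$ be the fraction of $V_p$ assigned to $q$. Then
$$m_q\le2\cdot3^{-h-1}\le3^{-h},\qquad \tfrac23\le\sum_q m_q\le1.$$
The sum of the $m_q$ over the selected ports has mean at least $2\delta/3$ and variance at most $\delta3^{-h}$. By Chebyshev's inequality, it is less than $\delta/3$ with probability at most $9\cdot3^{-h}/\delta\le\delta$.

When this sum is at least $\delta/3$, the kernel of $\varphi_p$ modulo $U'$ has density at least $3^{-h}$, so the rank is at most $h$. The expected rank of $\varphi_p$ modulo $U'$ is therefore at most $h+\delta\dim V_p$.

Add $U'$ and the images of all non-concentrated $\varphi_p$ to $U$. The conclusion then holds modulo $U$, and the expected dimension of $U$ satisfies the stated bound. So some selection satisfies it. ∎

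### 6.3. Recovering a gluing

Given a rational $\varepsilon\in(0,1]$, choose the constants in the following order.

1. Put $\delta=\varepsilon/(16C)$, and choose an integer $h$ with $3^h\ge9/\delta^2$.
2. Choose an even $k$ with $\varepsilon k/4\ge2+C+2hC$. This determines $\Lambda$ and $\Omega$.
3. Put $A=3\Omega(8+c_0)kC$.

**Proposition 6.4.** *With these choices, every collection $\mathbf T$ of $n$ tiles, with any layouts, has a weak gluing whose defect $d$ satisfies*
$$kd\le\|K_{\mathbf T}\|_\beta+\tfrac12\varepsilon kn.$$

*Proof.* Put $\beta=2\|K_{\mathbf T}\|_\beta$. If $\beta>2N$, declare all corners null, so that $kd=N$. Assume from now on that $\beta\le2N$. Recall that $N\le kCn$, and take $Q$ from Lemma 6.1.

*Step 1: single curves cancel.* Each infection curve $\gamma$ has a class $[\gamma]\in Q$, defined up to sign. For a line $l\subset Q$, let $w_l$ be the total weight of the curves whose classes span $l$. Define $\Phi$ as in Lemma 6.2. By (CG2) and (CG3),
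$$|\sigma(K_{\mathbf T},\chi)-4A\Phi(\chi)|\le c_0N.$$
Lemma 6.1 then gives
$$|\Phi(\chi)|\le\frac{(8+c_0)N}{4A}\le\frac n{12\Omega}.$$
By Lemma 6.2, the lines with $w_l\neq0$ span at most $n$ dimensions. There are at most $\Lambda n$ curves, so at most $n$ lines carry $\Lambda$ or more curves. Let $Q_1$ be the quotient of $Q$ by the lines of both kinds. Then $\dim Q_1\ge\dim Q-2n$.

On any other line we have $0=w_l=\sum_\iota m_\iota\Lambda^\iota$, where $m_\iota$ is the signed number of curves of weight $\pm\Lambda^\iota$ on that line. Since $|m_\iota|<\Lambda$, every $m_\iota$ is zero. No curve has weight $-1$, so every band meridian vanishes in $Q_1$. Moreover, in $Q_1$,
$$[\eta_{p,v}]=0\quad\text{or}\quad[\eta_{p,v}]=\pm[\eta_{q,v}]\ \text{ for some $q$ opposite to $p$.}\tag{6.1}$$

*Step 2: coordinates.* Characters of $H_1(\Sigma_{K^0_t})$ with values in $\mathbb F_3$ correspond linearly to Fox 3-colorings modulo constants. Equivalently, they are the representations of the knot group on $\mathbb F_3$ that send each meridian to a reflection $z\mapsto b-z$, with $b=0$ on a fixed meridian of $O$. A loop $\gamma$ of linking number zero acts by translation by $\pm\chi[\gamma]$.

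For $\chi\in Q_1^*$, the representation of each tile kills the band meridians. It therefore factors through the group of the ribbon disk exterior. That group is a quotient of the free group $\pi_1(S^3\setminus(L_t\sqcup O))$. As generators of the free group, take the meridian of $O$ and, for each corner $a$, the standard meridians $\mu_{a1},\dots,\mu_{ak}$ in a disk transverse to $O_a$.

The value of $b$ on $\mu_{aj}$ is a linear function of $\chi\in Q_1^*$, so it defines a vector $x_{aj}\in Q_1$. These values determine $\chi$, so the $x_{aj}$ span $Q_1$.

Let $Q_2$ be the quotient of $Q_1$ by all the $x_{a1}$, which loses at most $Cn$ dimensions. Define
$$\psi_a:\mathbb F_3^{\{2,\dots,k\}}\to Q_2,\qquad\psi_a(u)=\sum_ju_jx_{aj}.$$
The images of the maps $\psi_a$ span $Q_2$.

Let $(p,i)$ be a slot with corner $a$. Sliding the transverse disk along $O_a$ shows that the meridians $e_p(\mu_{i1}),\dots,e_p(\mu_{ik})$ are simultaneously conjugate to $\mu_{a1},\dots,\mu_{ak}$. Conjugation multiplies a translation by a sign that does not depend on $\chi$. Hence there are signs $s_{p,i}$ such that $[\eta_{p,v}]=\pm\varphi_p(v)$ in $Q_2$, where
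$$\varphi_p(v)=\sum_{i}s_{p,i}\,\psi_{a(p,i)}(v_{i2},\dots,v_{ik}).\tag{6.2}$$

*Step 3: ports cancel.* By (6.1), Lemma 6.3 applies to the maps $\varphi_p$. There are at most $2Cn$ ports, and $\sum\dim V_p\le2kCn$. So we lose at most $2hCn+4\delta kCn$ dimensions in passing to a quotient $Q_3$ of $Q_2$ in which each $\varphi_p$ is zero or equals $\pm\varphi_q$ for an opposite $q$.

Declare $a\sim a'$ if $\psi_a=\pm\psi_{a'}$ as maps to $Q_3$, and call $a$ null if $\psi_a=0$ there. By (6.2) this is a weak gluing. Let $d$ be its defect.

Each non-null class contributes at most $k$ dimensions to $Q_3$, so $\dim Q_3\le N-kd$. On the other hand,
$$\dim Q_3\ \ge\ N-\frac\beta2-(2+C+2hC)n-4\delta kCn\ \ge\ N-\frac\beta2-\frac12\varepsilon kn.$$
Comparing the two bounds proves the proposition. ∎

## 7. Uncomputability of the stable norms

Given knots $K_1,\dots,K_r$ and $\mathbf a\in\mathbb Z_{\ge0}^r$, write $K_{\mathbf a}=a_1K_1\#\cdots\#a_rK_r$ and $|\mathbf a|=\sum a_i$.

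**Theorem 7.1.** *From a Turing machine $\mathsf M$ one can compute diagrams of algebraically slice knots $K_1,\dots,K_r$ and integers $g,\Lambda$, with $\operatorname{sn}(K_i)\le\Lambda$ for all $i$, such that the following hold.*

1. *If $\mathsf M$ halts, then $\operatorname{sn}(K_{\mathbf a})\le g|\mathbf a|$ for some $\mathbf a\ne0$.*
2. *Otherwise, $\|K_{\mathbf a}\|_\beta\ge(g+1)|\mathbf a|$ for every $\mathbf a$.*

*Proof.* Take the tiles, $d_0$ and $\varepsilon$ from Proposition 3.5, and the constants from §6.3. Let the $K_i$ be the knots $K_t$, over all tiles and allowed layouts. Every step of their construction is effective, and (4.1) bounds their stabilizing numbers. Put $g=kd_0+2C$.

A gluing of $n$ tiles has at most $Cn$ faces. So (1) follows from Propositions 3.5(1) and 5.1.

Now suppose that $\|K_{\mathbf a}\|_\beta<(g+1)n$, where $n=|\mathbf a|$. Our choice of $k$ gives $2C+1\le\varepsilon k/2$. By Proposition 6.4, the corresponding collection has a weak gluing with
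$$d<(d_0+\varepsilon)n.\tag{7.1}$$
By Proposition 3.5(2), $\mathsf M$ halts. This proves (2). ∎

**Theorem 7.2.** *Let $\nu$ be any of the five functions of Definition 2.1, and fix $E\ge0$. No algorithm, given a diagram of an algebraically slice knot $K$, lists rational numbers whose supremum lies in $[\nu^{st}(K)-E,\ \nu^{st}(K)]$. In particular, no algorithm computes $\nu^{st}(K)$ to within a fixed error.*

*Proof.* We may assume that $E$ is an integer. Given $\mathsf M$, apply Theorem 7.1 and put $m=r\Lambda+E+1$. Let $\mathcal N$ be the finite set of $\mathbf a$ with $m\le|\mathbf a|\le m+r$.

Suppose $\mathsf M$ halts. Take $\mathbf a^*$ from Theorem 7.1(1), and put $n=|\mathbf a^*|$ and $a_i=\lceil ma_i^*/n\rceil$. Then $\mathbf a\in\mathcal N$, and $n\mathbf a-m\mathbf a^*$ has nonnegative entries with sum at most $nr$. So
$$\operatorname{sn}(nK_{\mathbf a})\le mgn+nr\Lambda.$$
By (2.1),
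$$\nu^{st}(K_{\mathbf a})\le gm+r\Lambda\quad\text{for some }\mathbf a\in\mathcal N.\tag{7.2}$$

Suppose $\mathsf M$ does not halt. Applying Theorem 7.1(2) to all multiples of $\mathbf a$ gives
$$\nu^{st}(K_{\mathbf a})\ge(g+1)m>gm+r\Lambda+E\quad\text{for every }\mathbf a\in\mathcal N.$$

Run the supposed algorithm on all the $K_{\mathbf a}$ with $\mathbf a\in\mathcal N$. Every list eventually contains a number greater than $gm+r\Lambda$ if and only if $\mathsf M$ does not halt. So the non-halting machines would be recursively enumerable, which is false.

For the last assertion, subtract the allowed error from an approximation to obtain a lower bound. ∎

**Corollary 7.3.** *For $\nu$ and $E$ as above, there is no computable function $n_0$ of diagrams of algebraically slice knots such that $\nu(nK)/n\le\nu^{st}(K)+E$ always holds for some $1\le n\le n_0(K)$.*

*Proof.* Suppose there is one. If $\mathsf M$ halts, then (7.2) gives $\mathbf a\in\mathcal N$ and $n\le n_0(K_{\mathbf a})$ with
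$$\|K_{n\mathbf a}\|_\beta\le n(gm+r\Lambda+E)<(g+1)|n\mathbf a|.$$
By (7.1), the collection corresponding to $n\mathbf a$ has a weak gluing of defect less than $(d_0+\varepsilon)|n\mathbf a|$. If $\mathsf M$ does not halt, no collection has such a weak gluing. A finite search would therefore decide the halting problem. ∎

**Corollary 7.4.** *Fix $E\ge0$ and a recursively enumerable family of uniformly computable homomorphisms $\phi_i:\mathcal C\to\mathbb R$ with $|\phi_i|\le\|-\|_H$. Then some algebraically slice knot $K$ satisfies*
$$\|K\|_H^{st}>E+\sup_i|\phi_i(K)|.$$

*Proof.* By additivity, $|\phi_i|\le\|-\|_H^{st}$. If no such knot existed, listing the rational lower bounds of the numbers $|\phi_i(K)|$ would contradict Theorem 7.2. ∎

**Remark 7.5.** In the halting case, the surface $F$ of Section 5 has genus $kd_0n$ and lies in a 4-ball stabilized at most $2Cn$ times. The constant $C$ does not depend on $k$. So these stabilizations can be made arbitrarily few compared with the gap $\varepsilon kn/2$ in the lower bound. They are needed only to cap off the link $\ell$, which need not be slice in $B^4$. Removing them at a cost in genus that is small compared with $\varepsilon kn$ would prove Theorem 7.2 for the smooth stable 4-genus. We do not know how to do this.
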